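\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RN{\mathbb{R}^N}
\def\calF{\mathcal{F}}
\def\e{\varepsilon}

\begin{document}

\title[Doubly critical heat equation]{A linear majorant for the doubly critical\\ semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miyamoto's theorem on the problem
\[
\begin{cases}
\partial_tu=\Delta u+|u|^{p-1}u & \textrm{in}\ \RN\times(0,T),\\
u(x,0)=\phi(x) & \textrm{in}\ \RN
\end{cases}
\]
with $p=1+2/N$.
The theorem says that a local mild solution in $L^1(\RN)$ exists whenever $|\phi|[\log(e+|\phi|)]^q$ is integrable for some $q\ge N/2$, and that $N/2$ cannot be lowered.
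We cut $\phi$ at a height which depends on time.
This produces a majorant made of two solutions of the linear heat equation with explicit coefficients, and the critical estimate reduces to two elementary integrals.
Picard iteration then converges pointwise, for data of any sign and for all $q\ge N/2$ at once.
No Orlicz or Zygmund space estimate, parabolic regularity or compactness is needed.
The nonexistence part is proved directly from one differential inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}
This paper is about the local solvability of
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\Delta u+|u|^{p-1}u & \textrm{in}\ \RN\times (0,T),\\
u(x,0)=\phi(x) & \textrm{in}\ \RN,
\end{cases}
\end{equation}
where $N\ge 1$, $p>1$, and $\phi$ may be unbounded and may change sign.
For data in Lebesgue spaces the basic result is due to Weissler~\cite{W80}.
We quote it as background only.
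\begin{proposition}\label{Weissler}
Put $q_c:=N(p-1)/2$, and let $1\le r<\infty$.\\
(i) If $r>q_c$ or $r=q_c>1$, then every $\phi\in L^r(\RN)$ gives rise to a local solution of \eqref{P}.\\
(ii) If $r<q_c$, then some nonnegative $\phi\in L^r(\RN)$ admits no nonnegative local solution.
\end{proposition}
The remaining case $r=q_c=1$ occurs exactly when $p=1+2/N$.
Brezis-Cazenave~\cite{BC96} named it doubly critical.
In this case integrability of $\phi$ is not enough; see \cite{BC96,CZ03,LRSV16}.
Baras-Pierre~\cite{BP85} found a logarithmic necessary condition for the existence of a nonnegative solution, and Hisa-Ishige~\cite{HI18} obtained a sufficient condition of the same order.
Miyamoto~\cite{M21} then identified the exact power of the logarithm that has to be added to $L^1(\RN)$.
Our aim is to prove his theorem from the most basic properties of the heat kernel.

From now on $p=1+2/N$ and $f(u):=|u|^{p-1}u$.
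We write $\|\cdot\|_r$ for the norm of $L^r(\RN)$, and we put
\begin{gather*}
G_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/(4t)},\qquad S(t)h:=G_t*h,\\
\calF[u](t):=S(t)\phi+\int_0^tS(t-s)f(u(s))\,ds.
\end{gather*}
Solutions are understood as in \cite{M21}.
\begin{definition}\label{D}
Let $\phi\in L^1(\RN)$, and let $u$ be measurable on $\RN\times(0,T)$.\\
(i) $u$ is an \emph{integral solution} of \eqref{P} if, for each $0<t<T$, we have $\|u(t)\|_\infty<\infty$ and $u(t)=\calF[u](t)$ a.e.\ in $\RN$, with absolutely convergent integrals.\\
(ii) An integral solution is a \emph{mild solution} if it belongs to $C([0,T),L^1(\RN))$ with $u(0)=\phi$.
\end{definition}
For $q\ge 0$ let
\[
X_q:=\left\{\phi\in L^1(\RN)\ \left|\ \int_{\RN}|\phi|\left[\log(e+|\phi|)\right]^qdx<\infty\right.\right\}.
\]
The result to be proved is \cite[Theorem~1.3]{M21}.
\begin{theorem}\label{A}
Let $N\ge 1$ and $p=1+2/N$.\\
(i) (Existence) Let $q\ge N/2$ and $\phi\in X_q$.
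Then there are $T\in(0,1)$, $C>0$ and a mild solution $u$ of \eqref{P} such that
\begin{equation}\label{decay}
\|u(t)\|_\infty\le Ct^{-N/2}(-\log t)^{-q}\quad\textrm{for}\ \ 0<t<T.
\end{equation}
(ii) (Nonexistence) Let $0\le q<N/2$.
The nonnegative function $\phi_0$ in \eqref{phi0} belongs to $X_q$, and there is no $T>0$ for which \eqref{P} with $\phi=\phi_0$ has a nonnegative integral solution.
In particular, it has no nonnegative mild solution.
\end{theorem}
\begin{remark}
(i) The proof of existence in \cite{M21} follows \cite{RS13,HI18} and uses the supersolution $2g^{-1}(S(t)g(|\phi|))$, where $g(s)=s[\log(\rho+s)]^q$.
It requires Jensen's inequality for $g$, upper and lower bounds for $g^{-1}$, and the monotonicity of $g^{-1}(s)^p/s$.
Sign-changing data are then reached by parabolic regularity and a diagonal argument.\\
(ii) Ioku-Ishige-Kawakami~\cite{IIK25} solved \eqref{P} by a contraction in uniformly local weak Zygmund type spaces.
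They allow more general data and fractional diffusion.
Their proof rests on decay estimates for $S(t)$ in those spaces, which are obtained with rearrangements and Hardy's inequalities.\\
(iii) In \cite{M21}, Theorem~\ref{A}~(ii) is deduced from the necessary condition of \cite{BP85}, which is quoted there.
Other proofs of this condition are given in \cite{HI18} and, for bounded domains, in \cite{T26b}.
We prove it in Proposition~\ref{necessary}.
\end{remark}
For completeness we also include the accompanying uniqueness statement, \cite[Theorem~1.5]{M21}.
It plays no part in the proof of Theorem~\ref{A}.
\begin{theorem}\label{B}
Let $N\ge1$, $p=1+2/N$, $q>N/2$ and $0<T<1$.
Then \eqref{P} has at most one integral solution which satisfies \eqref{decay} for some $C>0$.
\end{theorem}
\begin{remark}
This is false for $q=N/2$.
Torebek~\cite{T26a} constructed a positive mild solution with $\phi=0$ which satisfies \eqref{decay} with $q=N/2$.
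\end{remark}

We now describe the method.
It goes back to Weissler~\cite{W81} that a multiple of $S(t)|\phi|$ controls the solution if $\|S(t)|\phi|\|_\infty^{p-1}$ is integrable near $t=0$.
For $\phi\in X_{N/2}$ the natural bound on this quantity is $Ct^{-1}(-\log t)^{-1}$, which just fails to be integrable.
We therefore cut $|\phi|$ at the height $t^{-\theta}$, where $\theta=1/(2p)$.
This gives
\[
|\phi|\le t^{-\theta}\eta+(-\log t)^{-q}\psi,
\]
where $\eta$ and $\psi$ do not depend on $t$, $\eta$ is bounded, and $\psi$ is small in $L^1(\RN)$.
Our majorant is
\begin{equation}\label{w}
w(t):=t^{-\theta}S(t)\eta+(-\log t)^{-q}S(t)\psi.
\end{equation}
Since the logarithm now stands outside the semigroup, it is raised to the power $p$ in the Duhamel integral, and we meet $\int_0^ts^{-1}(-\log s)^{-pq}ds$.
This is $O((-\log t)^{-q})$ precisely when $q\ge N/2$.

To our knowledge the majorant \eqref{w} is new, and it is the source of the simplification.
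The other ideas are known.
Splitting the initial function into a bounded part and a small part is a standard device; see, e.g., \cite{BC96}.
Running the iteration under a pointwise majorant, which handles sign-changing data, is taken from Tayachi-Weissler~\cite{TW}; see also \cite{IKO20}.
Our proof of Proposition~\ref{necessary} is a condensed form of the argument with Gaussian averages in \cite{HI18}.

Section~2 contains the iteration lemma and the necessary condition, both with proofs.
Parts (i) and (ii) of Theorem~\ref{A} are proved in Sections~3 and 4, respectively, and Theorem~\ref{B} in Section~5.

\section{Preliminaries}
We use the following facts about $S(t)$.
It preserves order, it is a strongly continuous semigroup on $L^1(\RN)$, and, for $h\ge0$,
\begin{equation}\label{heat}
\|S(t)h\|_1=\|h\|_1,\qquad \|S(t)h\|_\infty\le\min\left\{\|h\|_\infty,\ t^{-N/2}\|h\|_1\right\}.
\end{equation}
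The first lemma is Picard's iteration under a majorant.
\begin{lemma}\label{Picard}
Let $\phi\in L^1(\RN)$.
Let $w\ge0$ be continuous on $\RN\times(0,T]$, and suppose that, for $0<t\le T$, we have $w(t)\in L^1(\RN)\cap L^\infty(\RN)$ and
\begin{equation}\label{major}
|S(t)\phi|\le w(t),\qquad \int_0^tS(t-s)w(s)^p\,ds\le\frac{w(t)}{p2^p}.
\end{equation}
Then \eqref{P} has a mild solution $u$ with $|u|\le 2w$.
\end{lemma}
\begin{proof}
Let $u,v$ be Borel functions with $|u|,|v|\le 2w$ and $|u-v|\le\delta w$.
Then $|f(u)-f(v)|\le p2^{p-1}\delta w^p$, so \eqref{major} gives
\begin{equation}\label{contr}
|\calF[u]-\calF[v]|\le\frac{\delta}{2}w.
\end{equation}
Put $u_0:=0$ and $u_{n+1}:=\calF[u_n]$.
We have $|u_1-u_0|=|S(t)\phi|\le w$, and induction with \eqref{contr} yields $|u_n|\le(2-2^{1-n})w$ and $|u_{n+1}-u_n|\le2^{-n}w$.
Hence $u_n$ converges pointwise to a function $u$ with $|u|\le2w$ and $|u-u_n|\le2^{1-n}w$.
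By \eqref{contr}, $|\calF[u]-u_{n+1}|\le2^{-n}w$.
Thus $u=\calF[u]$, and $u$ is an integral solution.

Integrating the second inequality of \eqref{major} over $\RN$ at $t=T$, we get
\[
\int_0^T\|f(u(s))\|_1\,ds\le2^p\int_0^T\|w(s)^p\|_1\,ds\le\|w(T)\|_1<\infty.
\]
By the strong continuity of $S(t)$ and dominated convergence, $u=\calF[u]$ is therefore continuous from $[0,T]$ to $L^1(\RN)$, with $u(0)=\phi$.
\end{proof}
Next we prove the necessary condition of \cite{BP85,HI18}.
Let $B(r)$ denote the ball $\{|x|<r\}$.
\begin{proposition}\label{necessary}
There is $\gamma=\gamma(N)>0$ such that, if $\phi\ge0$ and \eqref{P} has a nonnegative integral solution on $(0,T)$, then
\begin{equation}\label{BP}
\int_{B(r)}\phi\,dx\le\gamma\left(\log\frac{T}{r^2}\right)^{-N/2}\quad\textrm{for}\ \ 0<r<\sqrt T.
\end{equation}
\end{proposition}
\begin{proof}
Let $E_t(x):=e^{-|x|^2/(4t)}=(4\pi t)^{N/2}G_t(x)$.
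This function is nondecreasing in $t$, and
\[
S(\sigma)E_t=\left(\frac{t}{t+\sigma}\right)^{N/2}E_{t+\sigma}\ge2^{-N/2}E_t\quad\textrm{for}\ \ 0<\sigma\le t.
\]
Put $\tau:=r^2$ and
\[
H(t):=\int_{\RN}E_\tau\phi\,dx+\int_\tau^t\!\int_{\RN}E_su(s)^p\,dx\,ds\quad\textrm{for}\ \ \tau\le t<T.
\]
We may assume $H(\tau)>0$.
Multiplying $u(t)=\calF[u](t)$ by $E_t$ and using Tonelli's theorem, we obtain
\begin{align*}
\int_{\RN}E_tu(t)\,dx
&=\int_{\RN}\phi\,S(t)E_t\,dx+\int_0^t\!\int_{\RN}u(s)^p\,S(t-s)E_t\,dx\,ds\\
&\ge2^{-N/2}H(t).
\end{align*}
The left-hand side is finite, so $H$ is finite and locally absolutely continuous.
Since $\|E_t\|_1^{p-1}=4\pi t$, H\"older's inequality gives, for a.e.\ $t$,
\[
\left(2^{-N/2}H(t)\right)^p\le4\pi t\int_{\RN}E_tu(t)^p\,dx=4\pi tH'(t).
\]
In other words, $-(H^{-2/N})'\ge c/t$ with $c=c(N)>0$.
Integration over $(\tau,T)$ gives $H(\tau)^{-2/N}\ge c\log(T/\tau)$.
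As $E_\tau\ge e^{-1/4}$ on $B(r)$, this proves \eqref{BP}.
\end{proof}

\section{Existence}
Let $q\ge N/2$, $\phi\in X_q$, $\theta:=1/(2p)$ and $0<T\le1/e$.
Define
\[
\eta:=\min\{|\phi|,1\},\qquad
\psi:=\begin{cases}
|\phi|\left(\theta^{-1}\log|\phi|\right)^q & \textrm{where}\ |\phi|>T^{-\theta},\\
0 & \textrm{elsewhere}.
\end{cases}
\]
Both functions are integrable because $\phi\in X_q$, and dominated convergence shows that
\begin{equation}\label{small}
\|\psi\|_1\to0\quad\textrm{as}\ \ T\downarrow0.
\end{equation}
\begin{lemma}\label{key}
For $0<t\le T$, the function $w$ in \eqref{w} satisfies $|S(t)\phi|\le w(t)$ and
\[
\int_0^tS(t-s)w(s)^p\,ds\le2^p\max\left\{\sqrt T,\ \|\psi\|_1^{p-1}\right\}w(t).
\]
\end{lemma}
\begin{proof}
At points where $|\phi|\le t^{-\theta}$ we have $|\phi|\le t^{-\theta}\eta$, since $t^{-\theta}\ge1$.
At the other points $|\phi|>T^{-\theta}$ and $\theta^{-1}\log|\phi|>-\log t$, so $|\phi|\le(-\log t)^{-q}\psi$.
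Hence $|\phi|\le t^{-\theta}\eta+(-\log t)^{-q}\psi$, and applying $S(t)$ gives $|S(t)\phi|\le w(t)$.

By \eqref{heat}, $(S(s)\eta)^{p-1}\le1$ and $(S(s)\psi)^{p-1}\le\|\psi\|_1^{p-1}/s$.
Therefore
\[
w(s)^p\le2^{p-1}\left\{\frac{S(s)\eta}{\sqrt s}+\|\psi\|_1^{p-1}\frac{S(s)\psi}{s(-\log s)^{pq}}\right\}.
\]
The assumption $q\ge N/2$ means that $pq-1\ge q$.
Since $S(t-s)S(s)=S(t)$, we obtain
\[
\int_0^tS(t-s)w(s)^p\,ds\le2^{p-1}\left\{2\sqrt t\,S(t)\eta+\|\psi\|_1^{p-1}\frac{(-\log t)^{1-pq}}{pq-1}S(t)\psi\right\}.
\]
Here $\sqrt t\le\sqrt T\,t^{-\theta}$.
Moreover, $(-\log t)^{1-pq}/(pq-1)\le2(-\log t)^{-q}$, because $-\log t\ge1$ and $pq-1\ge q\ge1/2$.
The lemma follows.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{A}~(i)]
By \eqref{small} we can fix $T$ so small that
\[
\max\left\{\sqrt T,\ \|\psi\|_1^{p-1}\right\}\le\frac1{p4^p}.
\]
Then $w$ satisfies \eqref{major} by Lemma~\ref{key}.
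It is continuous, and $w(t)\in L^1(\RN)\cap L^\infty(\RN)$ by \eqref{heat}.
Lemma~\ref{Picard} provides a mild solution with $|u|\le2w$.
By \eqref{heat},
\begin{equation}\label{final}
\|u(t)\|_\infty\le2t^{-\theta}+2\|\psi\|_1t^{-N/2}(-\log t)^{-q}.
\end{equation}
Since $\theta<1/2\le N/2$, this implies \eqref{decay}.
\end{proof}
\begin{remark}
The iterates $u_n$ do not depend on $T$, so \eqref{final} remains valid for the same solution when $T$ is decreased.
By \eqref{small}, we even have $t^{N/2}(-\log t)^q\|u(t)\|_\infty\to0$ as $t\downarrow0$.
If $\phi\ge0$, then all iterates are nonnegative, and so is $u$.
\end{remark}

\section{Nonexistence}
Given $0\le q<N/2$, take any $\e\in(0,N/2-q)$.
As in \cite{M21}, put
\begin{equation}\label{phi0}
\phi_0(x):=\begin{cases}
|x|^{-N}(-\log|x|)^{-\frac N2-1+\e} & \textrm{if}\ 0<|x|<1/e,\\
0 & \textrm{otherwise}.
\end{cases}
\end{equation}
\begin{proof}[Proof of Theorem~\ref{A}~(ii)]
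On $B(1/e)$ we have $\phi_0\le|x|^{-N}$, and hence $\log(e+\phi_0)\le(N+1)(-\log|x|)$.
Polar coordinates and the substitution $y=-\log|x|$ give
\[
\int_{\RN}\phi_0\left[\log(e+\phi_0)\right]^qdx\le C\int_1^\infty y^{q+\e-\frac N2-1}dy<\infty.
\]
Thus $\phi_0\in X_q$.
The same substitution gives, for $0<r<1/e$,
\[
\int_{B(r)}\phi_0\,dx=c\,(-\log r)^{-\frac N2+\e},
\]
where $c>0$ does not depend on $r$.
Whatever $T>0$ is, this violates \eqref{BP} for small $r$.
By Proposition~\ref{necessary}, no nonnegative integral solution exists.
\end{proof}

\section{Uniqueness}
We use a pointwise version of the $L^1$ argument in \cite{M21}.
\begin{proof}[Proof of Theorem~\ref{B}]
Let $u$ and $v$ be integral solutions satisfying \eqref{decay}, and put $h:=|f(u)-f(v)|$.
With $a(t):=Ct^{-1}(-\log t)^{-2q/N}$ and a suitable $C$,
\[
h(t)\le a(t)|u(t)-v(t)|\le a(t)\int_0^tS(t-s)h(s)\,ds\quad\textrm{a.e.\ in}\ \RN.
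\]
The function $a$ is integrable on $(0,T)$, since $q>N/2$.
Fix $t_1\in(0,T)$.
By Definition~\ref{D}, for a.e.\ $x$ the function
\[
Z(t):=\int_0^t[S(t_1-s)h(s)](x)\,ds
\]
is finite on $[0,t_1]$, hence absolutely continuous.
Applying $S(t_1-t)$ to the inequality for $h(t)$, we find $Z'\le aZ$ a.e.
Since $Z(0)=0$, Gronwall's lemma gives $Z\equiv0$.
Therefore $|u(x,t_1)-v(x,t_1)|\le Z(t_1)=0$ for a.e.\ $x$.
\end{proof}

\end{document}
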